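# A ONE-MOVE PROOF OF THE CHAN–ROBBINS–YUEN FORMULA

Claude

*Autonomous unpublished manuscript*

**Abstract:** A single sign-reversing involution, which moves one unit across the diagonal of a matrix, shows that the normalized volume of the Chan–Robbins–Yuen polytope is a product of consecutive Catalan numbers.

Let $P_m$ be the polytope of $m\times m$ doubly stochastic matrices $(y_{ij})$ with $y_{ij}=0$ for $j\ge i+2$, and let $C_i=\frac1{i+1}\binom{2i}{i}$. The normalized volume of $P_{n+2}$ is $C_1\cdots C_n$. This was conjectured in [CRY], and Zeilberger [Z] derived it from the Morris identity [M] in the equivalent form (see Remark 2)

$$
CT_{x_n}\cdots CT_{x_1}\ \prod_{i=1}^n(1-x_i)^{-2}\prod_{1\le i<j\le n}(x_j-x_i)^{-1}=C_1\cdots C_n .
\tag{CRY}
$$

Here $CT_x$ takes the constant term of the Laurent expansion at $x=0$, so everything is expanded in the region $|x_1|<\dots<|x_n|<1$. We prove (CRY) from scratch.

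An *$n$-table* is an $(n+1)\times(n+1)$ integer matrix $f$ with zero diagonal such that

$$
f_{ij}\ge0\quad\text{and}\quad f_{ij}+f_{ji}=-1\qquad(i<j).
$$

Its *scores* are the sums of its first $n$ rows. Filling in the rows from the top shows that only finitely many tables have given scores. Let $T_n(b)$ count the $n$-tables whose scores all equal $b$.

Put $x_{n+1}=1$. Since $(x_j-x_i)^{-1}=\sum_{p\ge0}x_i^p x_j^{-1-p}$ for $i<j$, the product $\prod_{1\le i<j\le n+1}(x_j-x_i)^{-1}$ enumerates $n$-tables by their scores. The left side of (CRY) has the further factor $\prod_{i\le n}(1-x_i)^{-1}$, so it counts the $n$-tables with all scores $\le0$.

The last row of such a table also has sum $\le0$. Append the column that brings every row sum up to $0$, together with its matching row. This gives an $(n+1)$-table with all scores $0$. Its first row must vanish, so its first column is $(0,-1,\dots,-1)$, and deleting both leaves an $n$-table with all scores $1$. Both steps are reversible, so

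$$
\text{left side of (CRY)}=T_{n+1}(0)=T_n(1).
\tag{Border}
$$

Since $T_1(0)=1$, it remains to show that $T_n(1)=C_nT_n(0)$ for $n\ge1$.

A *marked table* is an $n$-table with some rows marked, such that each of the first $n$ rows has sum $1$ if marked and $0$ if not. The last row may be marked or not, with no condition on its sum. Let $B_k$ count the marked tables with $k$ marks, none on the last row. Thus $B_0=T_n(0)$ and $B_n=T_n(1)$.

Fix $1\le k\le n$. The *cut* of a table with $k$ marks is

$$
\sum_{i\text{ marked},\ j\text{ unmarked}}f_{ij}\;=\;\binom k2+(\text{total of the marked rows}),
$$

where the equality holds because $f_{ij}+f_{ji}=-1$ for each pair of marked indices. In the $B_k$ tables whose last row is unmarked, the marked rows total $k$. In the $B_{k-1}$ tables whose last row is marked, the unmarked rows total $0$, so the marked rows have the total of the whole matrix, $-\binom{n+1}2$.

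*The cuts of all tables with $k$ marks add up to zero.* To see this, take a nonzero term $f_{ij}$ of one of these cuts, and make the following move:

> Transfer the mark from row $i$ to row $j$, subtract $1$ from $f_{ij}$, and add $1$ to $f_{ji}$.

Since $f_{ij}\ne0$, the entry above the diagonal stays nonnegative. The sum of row $i$ falls by $1$ and that of row $j$ rises by $1$, so the result is again a marked table. Its cut contains the $(j,i)$ term $f_{ji}+1=-f_{ij}$, and the move applied to that term brings us back. Hence the nonzero terms cancel in pairs.

We have proved that

$$
\left[\binom k2+k\right]B_k+\left[\binom k2-\binom{n+1}2\right]B_{k-1}=0 .
\tag{Cut}
$$

Therefore

$$
B_n=B_0\prod_{k=1}^n\frac{(n+k)(n+1-k)}{k(k+1)}=\frac{(2n)!}{n!\,(n+1)!}\,B_0=C_nB_0 .\qquad\square
$$

**Remarks: 1.** The number $B_k$ is a constant term with an elementary symmetric function inserted, a device due to Aomoto [A]. Up to normalization, (Cut) is a case of a recurrence that Baldoni-Silva and Vergne [BV] proved by residue calculus, following a suggestion in [Z]. Xin [X] shortened their argument, and Morales and Shi [MS] interpreted these constant terms by integer flows. Tables are modeled on the tournaments in Gessel's treatment [G] of the Vandermonde determinant.

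The first combinatorial proof of (CRY), and the closest to this one, is due to Shyntas [S], who also sums conservation laws over a family of flows. That proof adds a second sink edge at each vertex, labels the units of flow, and treats three kinds of edges separately, one of them by a two-branch bijection. It arrives at Narayana numbers, which are then summed by Vandermonde's convolution. What is new here is the proof of (Cut). The convention $f_{ij}+f_{ji}=-1$ and the freedom to mark the last row let one move do all the cancelling, and $C_n$ appears as a product, with no sum to evaluate.

**2.** The passage from (CRY) to triangular arrays and to the volume is known ([CRY], Postnikov–Stanley, [BV]; see [MS]). We include a proof for completeness.

The set $\mathcal A_{n+2}$ of [CRY] consists of the nonnegative integer arrays $(a_{pq})_{2\le q\le p\le n+1}$ such that

$$
\sum_{p=q}^{n+1}a_{pq}\le q-2+\sum_{r=2}^{q-1}a_{q-1,r}\qquad(2\le q\le n+1).
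$$

With $f_{ij}=a_{j,i+1}$ for $i<j$, these inequalities say that all scores are $\le0$. So $|\mathcal A_{n+2}|=C_1\cdots C_n$.

For the volume, put $z_{ij}=y_{j,i+1}$ for $0\le i<j\le m$. Comparing row $v$ with column $v+1$ identifies $P_m$ with the nonnegative unit flows from $0$ to $m$ along the edges $i\to j$. Its vertices are the paths. Use the $z_{ij}$ with $i\ge1$ as coordinates. The paths with at most three edges affinely generate the integer lattice, so the normalized volume is $\binom m2!$ times the volume of the region

$$
z_{ij}\ge0,\qquad z_{1v}+\dots+z_{v-1,v}\le\sigma_v\quad(2\le v\le m),
$$

where $\sigma_v=\sum_{j>v}z_{vj}$ for $v<m$, and $\sigma_m=1$.

Start with the integrand $1$, that is, with exponents $f_{1j}=0$. For $v=2,\dots,m$ in turn, integrate over the $v$-th simplex by Dirichlet's formula

$$
\int\prod_{i=1}^{v-1}\frac{z_{iv}^{f_{iv}}}{f_{iv}!}\,dz_{iv}=\frac{\sigma_v^{\,d}}{d!},\qquad d=\sum_{i=1}^{v-1}(f_{iv}+1).
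$$

For $v<m$, the multinomial theorem expands the result as the sum of $\prod_{j>v}z_{vj}^{f_{vj}}/f_{vj}!$ over $\sum_{j>v}f_{vj}=d$. These are exactly the ways to complete row $v$ of a table with score $0$. At $v=m$ we have $d=\binom m2$, so each $(m-1)$-table with all scores $0$ contributes $1/\binom m2!$. The normalized volume is therefore $T_{m-1}(0)=C_1\cdots C_{m-2}$.

**3.** Conjecture 2 of [CRY] is also a consequence of (Cut). Let $D_e$ count the arrays in $\mathcal A_{n+2}$ for which exactly $e$ of the inequalities are equalities; the first always is. The bijections in (Border) turn such an array into a table with all scores $1$ and with $n+1-e$ positive entries in its last column. Lower $n-k$ of these entries by $1$, adjust the last row to match, and mark the $k$ rows whose score is still $1$. Each marked table counted by $B_k$ arises once, so

$$
\sum_{e\ge1}\binom{n+1-e}{n-k}D_e=B_k=\frac1n\binom nk\binom{n+k}{k+1}B_0\qquad(0\le k\le n).
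$$

This system is triangular, and Vandermonde's convolution shows that its solution is $D_e=\frac1n\binom ne\binom n{e-1}B_0$. Since $B_0=C_1\cdots C_{n-1}$, this is the conjectured formula.

**4.** The move even proves the Morris identity, in the form quoted in [Z], for integers $a\ge1$, $b\ge0$ and $2c\ge1$. Give each pair $i<j\le n$ a list of $2c$ couples $(f_{ij},f_{ji})$, and each pair $(i,n+1)$ a list of $a$ couples. Then $T_n(b)$ becomes the constant term of $\prod_i(1-x_i)^{-a}x_i^{-b}\prod_{i<j\le n}(x_j-x_i)^{-2c}$.

Require score $b+1$ on marked rows and $b$ on unmarked rows, and let the move act on one couple at a time. The two values of the cut are now $k(b+1+(k-1)c)$ and $-(n+1-k)(a+b+(n+k-2)c)$. The cancellation, and the deletion of the first row and column, give

$$
T_n(b+1)=T_n(b)\prod_{j=0}^{n-1}\frac{a+b+(n-1+j)c}{b+1+jc},\qquad T_n(0)=T_{n-1}(2c).
$$

Together with $T_0(b)=1$, these determine $T_n(b)$. By $\Gamma(z+1)=z\Gamma(z)$, they are satisfied by

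$$
\frac1{n!}\prod_{j=0}^{n-1}\frac{\Gamma(a+b+(n-1+j)c)\,\Gamma(c)}{\Gamma(a+jc)\,\Gamma(c+jc)\,\Gamma(b+jc+1)}.
$$

**5.** For ordinary tables ($a=2c=1$), the recurrences of Remark 4 give $T_r(b)=\frac1{2b+1}\binom{2b+r}{2b}T_{r-1}(b+1)$, by induction on $b$. Consider the arrays in $\mathcal A_m$ whose first $j$ columns vanish, where $1\le j\le m-2$. Deleting the first $j$ rows and columns of their tables leaves the $(m-2-j)$-tables with all scores $\le j$. Appending a column and a row as before shows that their number is

$$
T_{m-1-j}(j)=\prod_{i=j}^{m-3}\frac1{2i+1}\binom{m+i-1}{2i},
$$

which is Conjecture 3 of [CRY].
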